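\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\def\om{\omega}
\def\be{\beta}
\def\es{\varnothing}
\def\cl#1{\overline{#1}}
\def\sp{\operatorname{sp}}
\def\lrk{\leq_{RK}}
\def\cat{{}^\frown}

\newtheorem{assertion}{Statement}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{Pseudocompact Hyperspaces of Spaces\\ with Nonpseudocompact Countable Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In \cite{gin} Ginsburg proved that if the Vietoris hyperspace $2^X$ of a space $X$ is
pseudocompact (countably compact), then so are all finite powers of $X$. He showed that the
converse fails and asked whether there is any relation between the pseudocompactness
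(countable compactness) of $2^X$ and that of $X^\om$.

In \cite{cnt} a space $X$ was constructed for which $X^\om$ is countably compact and $2^X$ is
not, and in \cite{hhm}, a space for which $X^\om$ is pseudocompact and $2^X$ is not. Further
results of this kind were obtained in \cite{ort,ghrtt}. On the implication from $2^X$ to
$X^\om$ we know of positive partial results only. It holds for homogeneous spaces \cite{cnt}
and, in the case of pseudocompactness, for spaces lying between $\om$ and $\be\om$ \cite{ort}.
In this paper we refute this implication. We construct, in ZFC, a space $X$ such that all
finite powers of $2^X$ are pseudocompact and $X^\om$ is not pseudocompact
(Theorem~\ref{tmain}). Together with \cite{hhm}, this settles Ginsburg's question for
pseudocompactness: neither property implies the other (Corollary~\ref{cmain}).

For countable compactness our answer depends on set theory. Under $\mathfrak u=\mathfrak c$,
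and so under CH or Martin's axiom, the same construction makes all finite powers of $2^X$
countably compact (Theorem~\ref{tcc} and Corollary~\ref{ccc}). Under the principle of near
coherence of filters, the countable compactness of $2^X$ does imply that of $X^\om$ in a class
of spaces which contains our examples (Theorem~\ref{tncf}). Thus, within this class, the
implication is independent of ZFC (Corollary~\ref{cind}). We have not been able to decide
whether ZFC gives a counterexample outside this class (Question~\ref{q1}).

In \cite{rez} Reznichenko studied homogeneous spaces by assigning to each point the set of
ultrafilters along which it is the limit of a discrete sequence. By a theorem of Frol\'{\i}k
\cite{fro}, in an extremally disconnected space this set contains no two incomparable
ultrafilters. Reznichenko used this to obtain spaces in which every sequence, after being
thinned out, has a limit along a suitable ultrafilter. We use the same idea. Countably many
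incomparable ultrafilters give countably many subspaces of $\be\om$ whose product is not
pseudocompact, but which become well behaved as soon as one of them is omitted; families of
this sort go back to \cite{fro-sums}. The new step is to place these subspaces at the nodes of
a tree. Every sequence of closed sets then has a subsequence which either avoids the cone over
some node or fills this cone up. In both cases, the subspace placed at this node can be
ignored.

\section{Conventions, Definitions, and Notation}

By a space we mean a Tychonoff space. The only exceptions are hyperspaces and their powers,
which are Hausdorff but need not be regular. The \emph{hyperspace} $2^X$ is the set of nonempty
closed subsets of $X$ with the topology generated by the sets
\[
O^+=\{F: F\subset O\}\quad\text{and}\quad O^-=\{F: F\cap O\ne\es\},
\]
where $O$ is open in $X$. If $Z$ is closed in $X$, then $2^Z$ is a closed subspace of $2^X$.

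We put $\om=\{0,1,\dots\}$ and $\om^*=\be\om\setminus\om$. For $M\subset\om$, the set of free
ultrafilters containing $M$ is denoted by $M^*$. We write $p\lrk q$ if $p=\be f(q)$ for some
$f\colon\om\to\om$; this is the Rudin--Keisler order. A condition holds for \emph{$p$-many}
$n$ if the set of $n$ satisfying it belongs to $p$. The cardinal $\mathfrak u$ is the least
size of a base of a free ultrafilter on $\om$, and $\mathfrak c=2^\om$. We shall use two
standard facts \cite{gj}: disjoint open subsets of $\be\om$ have disjoint closures, and
countable subsets of $\be\om$ are $C^*$-embedded.

The following notation is taken from \cite{rez}. Let $\xi=(M_n)_{n\in\om}$ be a sequence of
subsets of a topological space $Z$, and let $z\in Z$. Then
\begin{itemize}
\item $u_z(\xi)$ consists of those $p\in\om^*$ for which each neighborhood of $z$ meets $M_n$
for $p$-many $n$;
\item $u(\xi)=\bigcup_{z\in Z}u_z(\xi)$.
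\end{itemize}
We also put
\begin{itemize}
\item $L_p(\xi)=\{z\in Z: p\in u_z(\xi)\}$; this set is closed in $Z$.
\end{itemize}
A sequence of points $\zeta=(z_n)_{n\in\om}$ is treated as a sequence of singletons. If
$p\in u_z(\zeta)$, then $z$ is the \emph{$p$-limit} of $\zeta$, and we write $z=\lim_p z_n$.
This makes sense also for sequences indexed by an element of $p$. A sequence of points is
\emph{exact} if its terms are pairwise distinct and \emph{discrete} if its range is discrete.
For $x\in\be\om$, we denote by $\sp(x)$ the set of all $p\in\om^*$ such that $x$ is the
$p$-limit of a discrete exact sequence on $\be\om$.

A space is \emph{$p$-compact} if all sequences of its points have $p$-limits. If $r\lrk p$,
then $p$-compactness implies $r$-compactness. Countable compactness means that
$u(\zeta)\ne\es$ for every sequence $\zeta$ of points. We call $Z$ \emph{pseudocompact} if
$u(\xi)\neq\es$ for every sequence $\xi$ of nonempty open sets. For Tychonoff spaces this is
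the usual notion. For hyperspaces it is the stronger of the two notions in use (feeble
compactness), and it implies that all continuous real-valued functions are bounded.

\section{Sequences on Hyperspaces}

\begin{proposition}[{\cite{gs}; see also \cite[Propositions 8 and 9]{rez}}]\label{ppow}
The power $X^\om$ of a space $X$ is countably compact \textup(pseudocompact\textup) if and only
if $\bigcap_{i\in\om}u(\xi_i)\ne\es$ for any sequences $\xi_0,\xi_1,\dots$ of points
\textup(respectively, of nonempty open subsets\textup) of $X$.
\end{proposition}

\begin{assertion}\label{slim}
Let $\xi=(F_n)_{n\in\om}$ be a sequence of nonempty closed subsets of a space $X$, and let
$p\in\om^*$.
\begin{itemize}
\item[\rm(1)] If $F$ is the $p$-limit of $\xi$ in $2^X$, then $F\subset L_p(\xi)$, and $F$
meets every closed set which meets all $F_n$.
\item[\rm(2)] Suppose that $L_p(\xi)$ meets the closure of $\{y_n:n\in A\}$ whenever $A\in p$
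and $y_n\in F_n$ for $n\in A$. Then $L_p(\xi)$ is the $p$-limit of $\xi$ in $2^X$.
\end{itemize}
\end{assertion}

\begin{proof}
(1)\enspace If $x\in F$ and $O$ is an open neighborhood of $x$, then $F\in O^-$, so that $O$
meets $F_n$ for $p$-many $n$. If a closed set $H$ meets all $F_n$, then $(X\setminus H)^+$
contains no $F_n$, and hence it does not contain $F$.

(2)\enspace By assumption, the closed set $L=L_p(\xi)$ is nonempty. If $L\in O^-$, then
$F_n\in O^-$ for $p$-many $n$ by the definition of $L$. Let $L\in O^+$, and suppose that
$A=\{n:F_n\not\subset O\}$ belongs to $p$. Choose $y_n\in F_n\setminus O$ for $n\in A$. The
closure of $\{y_n:n\in A\}$ misses $O\supset L$, which is a contradiction.
\end{proof}

\begin{assertion}[Ginsburg, \cite{gin}]\label{sfin}
If $2^X$ is countably compact, then so are all finite powers of $X$.
\end{assertion}

\begin{proof}
Given sequences $(x_{i,n})_{n\in\om}$, $i<k$, take $p\in\om^*$ for which the sets
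$F_n=\{x_{i,n}:i<k\}$ have a $p$-limit $F$ in $2^X$. No $F_n$ meets $k+1$ disjoint sets, and so
$|F|\le k$. If $(x_{i,n})_{n\in\om}$ had no $p$-limit in the finite set $F$, then some open
$O\supset F$ would omit $x_{i,n}$ for $p$-many $n$. This is impossible, because $F\in O^+$.
\end{proof}

\section{Limits along Incomparable Ultrafilters}

\begin{definition}
Let $S$ be a countably infinite set. A \emph{system} on $S$ is a family $(p_s,B_s)_{s\in S}$,
where $p_s\in\om^*$ and the $B_s$ are pairwise disjoint subsets of $\om^*$, such that $B_s$
contains the $p_s$-limit of every discrete exact sequence on $\be\om$. A system is \emph{full}
if, in addition, $B_s$ contains each point $x$ which is the $p_s$-limit of a sequence on
$\be\om\setminus\{x\}$.
\end{definition}

\begin{proposition}[{Frol\'{\i}k, \cite{fro}; see also \cite[Proposition 2]{rez}}]\label{pfro}
For each $x\in\be\om$, any two elements of $\sp(x)$ are $\lrk$-comparable.
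\end{proposition}

\begin{proposition}[\cite{kun,sim}]\label{pkun}
There are infinitely many pairwise $\lrk$-in\-com\-parable ultrafilters in $\om^*$.
\end{proposition}

\begin{proposition}\label{psys}
There is a system on any countably infinite set $S$.
\end{proposition}

\begin{proof}
Choose pairwise incomparable $p_s\in\om^*$, $s\in S$, and put
$B_s=\{x\in\be\om:p_s\in\sp(x)\}$. The points of $B_s$ are nonisolated, so
$B_s\subset\om^*$. The sets $B_s$ are disjoint by Proposition~\ref{pfro}.
\end{proof}

\begin{assertion}\label{ssys}
Let $(p_s,B_s)_{s\in S}$ be a system, and let $s\in S$.
\begin{itemize}
\item[\rm(1)] The set $B_s$ meets $M^*$ for each infinite $M\subset\om$.
\item[\rm(2)] If $A\in p_s$ and $(x_n)_{n\in A}$ is a discrete exact sequence on $\be\om$,
then its $p_s$-limit belongs to $B_s$.
\item[\rm(3)] If the system is full, $A\in p_s$, and the $p_s$-limit $x$ of a sequence
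$(x_n)_{n\in A}$ on $\be\om$ differs from all its terms, then $x\in B_s$.
\end{itemize}
\end{assertion}

\begin{proof}
For (1), take the $p_s$-limit of the increasing enumeration of $M$. For (2) and (3), choose
$A'\subset A$ such that $A'\in p_s$ and $A\setminus A'$ is infinite, and take a bijection
$g\colon\om\to A$ which is the identity on $A'$. The sequence $(x_{g(n)})_{n\in\om}$ has the
same range and the same $p_s$-limit as $(x_n)_{n\in A}$, and it is exact if the latter is.
\end{proof}

\begin{definition}
Ultrafilters $p,q\in\om^*$ are \emph{orthogonal} if there is no $r\in\om^*$ with $r\lrk p$ and
$r\lrk q$.
\end{definition}

For arbitrary sequences, Proposition~\ref{pfro} has the following substitute. Arguments of this
type are familiar from the study of $p$-compact spaces; cf.~\cite{gf}.

\begin{assertion}\label{sorth}
Suppose that $p,q\in\om^*$ and $x=\lim_p y_n=\lim_q z_n$ in $\be\om$, where all $y_n$ and $z_n$
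differ from $x$. Then $p$ and $q$ are not orthogonal.
\end{assertion}

\begin{proof}
Take clopen neighborhoods $\be\om=W_0\supset W_1\supset\cdots$ of $x$ such that
$y_k,z_k\notin W_{k+1}$, and put $V_k=W_k\setminus W_{k+1}$. Define $f,g\colon\om\to\om$ by
the conditions $y_n\in V_{f(n)}$ and $z_n\in V_{g(n)}$. For each $k$, we have $f(n)\ge k$ for
$p$-many $n$; thus, $\be f(p)\in\om^*$. Suppose that $A\in\be f(p)$ and
$\om\setminus A\in\be g(q)$. Then $x$ lies in the closures of both disjoint open sets
$\bigcup_{k\in A}V_k$ and $\bigcup_{k\notin A}V_k$, which is impossible. Hence
$\be f(p)=\be g(q)$.
\end{proof}

\begin{proposition}\label{pfull}
If there are infinitely many pairwise orthogonal ultrafilters, then there is a full system on
any countably infinite set $S$.
\end{proposition}

\begin{proof}
Choose pairwise orthogonal $p_s$, $s\in S$. Let $B_s$ consist of all $x$ which are $p_s$-limits
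of sequences on $\be\om\setminus\{x\}$. These sets lie in $\om^*$, and they are disjoint by
Statement~\ref{sorth}. It remains to note that the $p_s$-limit of a discrete exact sequence is
not a term of this sequence.
\end{proof}

The next statement is a standard diagonalization.

\begin{assertion}\label{su}
If $\mathfrak u=\mathfrak c$, then there are infinitely many pairwise orthogonal ultrafilters.
\end{assertion}

\begin{proof}
We enlarge filters $\mathcal F_i$, $i\in\om$, in $\mathfrak c$ steps, starting from the
cofinite filter and adding at most one generator to each filter at each step. The steps are
indexed by the quadruples $(i,j,f,g)$ with $i\ne j$ and $f,g\colon\om\to\om$. At such a step,
the filter $\mathcal G=\{A:f^{-1}(A)\in\mathcal F_i\}$ has a base of size less than
$\mathfrak c$. If $\mathcal G$ is an ultrafilter, then it is principal, and we do nothing.
Otherwise, take a partition $\om=A_0\cup A_1$ with $A_0,A_1\notin\mathcal G$. We may assume
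that $g^{-1}(A_0)$ meets all elements of $\mathcal F_j$. Add $g^{-1}(A_0)$ to $\mathcal F_j$
and $f^{-1}(A_1)$ to $\mathcal F_i$. Finally, extend each $\mathcal F_i$ to an ultrafilter
$p_i$. For every quadruple, either $\be f(p_i)$ is principal or $\be f(p_i)\ne\be g(p_j)$.
\end{proof}

\section{A Tree of Subspaces of $\be\om$}

From now on, $S=\om^{<\om}$ is the tree of finite sequences of elements of $\om$. Its elements
are called \emph{nodes}, $s\cat m$ is the node $s$ followed by $m$, and each node counts as an
extension of itself. We first describe a compactification of $S$, of the kind familiar from
Fedorchuk's resolutions \cite{fed}. Let
\[
K=S\cup\om^\om\cup(S\times\om^*)
\]
(a disjoint union). For $s\in S$, the \emph{cone} $C_s$ consists of all elements of
$S\cup\om^\om$ extending $s$ and all pairs $(v,x)\in S\times\om^*$ in which $v$ extends $s$.
Put $D_s=C_s\setminus\{s\}$ and define $\pi_s\colon D_s\to\be\om$ by
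\[
\pi_s(z)=\begin{cases}
m&\text{if $z\in C_{s\cat m}$,}\\
x&\text{if $z=(s,x)$.}
\end{cases}
\]
Extend $\pi_s$ to a map $\varphi_s\colon K\to\be\om\oplus\{*\}$ by sending $K\setminus D_s$ to
the isolated point $*$. We give $K$ the weakest topology in which all $\varphi_s$ are
continuous.

\begin{assertion}\label{sK}
The space $K$ is compact and zero-dimensional. The sets $C_s$ and $D_s$ are clopen, and $S$ is
a dense set of isolated points. The cones $C_{b\restriction k}$, $k\in\om$, form a base at
$b\in\om^\om$. The sets $\pi_s^{-1}(U)$, where $U$ is a clopen neighborhood of $x$ in
$\be\om$, form a base at $(s,x)$.
\end{assertion}

\begin{proof}
The sets $C_\es=K$, $C_{s\cat m}=\varphi_s^{-1}(m)$, $D_s=\varphi_s^{-1}(\be\om)$, and
$\{s\}=C_s\setminus D_s$ are clopen. The maps $\varphi_s$ separate points, so $K$ is Hausdorff
and zero-dimensional.

Let $v\in S$. The map $\varphi_v$ is constant on $C_{b\restriction k}$ if $k$ exceeds the
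length of $v$. It is constant on $D_s$ if $v$ does not extend $s$, and it is constant on
$\pi_s^{-1}(\be\om\setminus\{m\})$ if $v$ extends $s\cat m$. This gives the description of the
bases. Each of these basic sets contains a cone, and hence $S$ is dense.

Let $\mathcal U$ be an ultrafilter on $K$. Cones over incomparable nodes are disjoint, so the
nodes $s$ with $C_s\in\mathcal U$ form a chain. If this chain is infinite, then $\mathcal U$
converges to its union $b\in\om^\om$. Otherwise, let $s$ be its longest element. Either
$\{s\}\in\mathcal U$, or $D_s\in\mathcal U$ and the image of $\mathcal U$ under $\pi_s$
converges to some $x\in\be\om$. In the latter case, $x\notin\om$ by the choice of $s$, and
$\mathcal U$ converges to $(s,x)$.
\end{proof}

In this section and the next one, we fix a system $(p_s,B_s)_{s\in S}$ and put
\[
Y_s=\bigcup_{t\ne s}B_t,\qquad
X=S\cup\om^\om\cup\{(s,x):s\in S,\ x\in Y_s\}\subset K.
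\]
Note that $\pi_s(X\cap D_s)=\om\cup Y_s$.

\begin{assertion}\label{sseq}
Every sequence on $X$ has a subsequence $(y_n)_{n\in\om}$ of one of the following two kinds:
\begin{itemize}
\item[\rm(1)] $(y_n)_{n\in\om}$ converges in $X$;
\item[\rm(2)] for some $s\in S$, all $y_n$ lie in $D_s$ and the sequence
$(\pi_s(y_n))_{n\in\om}$ is discrete and exact.
\end{itemize}
\end{assertion}

\begin{proof}
Suppose that $(z_n)_{n\in\om}$ has neither a constant subsequence nor a subsequence of kind
(2). Let $s$ be a node such that $z_n\in C_s$ for infinitely many $n$. For almost all of these
$n$, we have $z_n\in D_s$. The points $\pi_s(z_n)$ form a finite set, because every infinite
subset of $\be\om$ has an infinite discrete subset. So some value is taken infinitely often.
The fibers of $\pi_s$ over $\om^*$ are singletons, and therefore this value is some $m\in\om$.
Thus, $z_n\in C_{s\cat m}$ for infinitely many $n$. Starting from $s=\es$, we obtain
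$b\in\om^\om$ such that each $C_{b\restriction k}$ contains $z_n$ for infinitely many $n$.
Hence a subsequence converges to $b\in X$.
\end{proof}

\begin{definition}
A space is \emph{dichotomic} if each exact sequence on it has a subsequence which either
converges or has discrete $C^*$-embedded range.
\end{definition}

For example, all F-spaces and all sequentially compact spaces are dichotomic.

\begin{proposition}\label{pX}
The space $X$ has the following properties:
\begin{itemize}
\item[\rm(1)] $X$ is dichotomic;
\item[\rm(2)] all finite powers of $X$ are countably compact;
\item[\rm(3)] $X^\om$ is not pseudocompact.
\end{itemize}
\end{proposition}

\begin{proof}
(1)\enspace Let $(y_n)_{n\in\om}$ be of kind (2) in Statement~\ref{sseq}. Its range is
discrete. Given a bounded real sequence $(a_n)_{n\in\om}$, take a continuous function $h$ on
$\be\om$ with $h(\pi_s(y_n))=a_n$. The function equal to $h\circ\pi_s$ on $D_s$ and to $0$
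elsewhere is continuous and bounded, and it takes $y_n$ to $a_n$.

(2)\enspace Consider finitely many sequences on $X$. Passing to a common subsequence of
indices, we may assume that each of them is of kind (1) or (2). Choose $t\in S$ different from
the finitely many nodes $s$ which witness (2). A sequence of kind (1) has a $p_t$-limit. For a
sequence $(y_n)_{n\in\om}$ of kind (2), the point $x=\lim_{p_t}\pi_s(y_n)$ belongs to
$B_t\subset Y_s$, and $(s,x)\in X$ is its $p_t$-limit.

(3)\enspace For $s\in S$, consider the sequence of isolated points
$\zeta_s=(s\cat n)_{n\in\om}$. For each $q\in\om^*$, its $q$-limit in $K$ is $(s,q)$. Hence, in
$X$, we have $u(\zeta_s)=Y_s$. If $q\in Y_s$ for some $s$, then $q\in B_t$ for some $t$, and so
$q\notin Y_t$. Thus, $\bigcap_{s\in S}u(\zeta_s)=\es$, and Proposition~\ref{ppow} applies.
\end{proof}

\section{Pseudocompact and Countably Compact\\ Hyperspaces}

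\begin{definition}
A sequence $\xi=(F_n)_{n\in\om}$ on $2^X$ is \emph{stable} if, for each $s\in S$, the set
$\{n:F_n\cap C_s\ne\es\}$ is finite or cofinite. For such a sequence, let $T$ be the set of
nodes $s$ for which this set is cofinite, and put
\[
R_s=\{m\in\om:s\cat m\in T\},\qquad E_{s,n}=\pi_s(F_n\cap D_s)\setminus R_s .
\]
A node $t$ is \emph{decisive} for $\xi$ if either $t\notin T$ or all extensions of $t$ belong
to $T$. A stable sequence is \emph{sparse} if all $F_n$ are finite subsets of $S$ and, for each
$s\in S$, there is an $n_s$ such that the sets $E_{s,n}$, $n\ge n_s$, are pairwise disjoint.
\end{definition}

A subsequence of a stable (sparse) sequence is stable (sparse) and has the same set $T$. The
thinning out of finite sets in part (2) below is of the kind used in \cite{hhm}.

\begin{assertion}\label{sthin}
\begin{itemize}
\item[\rm(1)] Every sequence on $2^X$ has a stable subsequence.
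\item[\rm(2)] Every sequence of nonempty finite subsets of $S$ has a sparse subsequence.
\item[\rm(3)] Any finitely many stable sequences have a common decisive node.
\end{itemize}
\end{assertion}

\begin{proof}
Assertion (1) follows by diagonalization, since $S$ is countable.

(2)\enspace We may assume that the sequence is stable. Each $E_{s,n}$ is a finite subset of
$\om$. If $m\in E_{s,n}$, then $m\notin R_s$ and $F_n$ meets $C_{s\cat m}$. Hence, for fixed
$s$, each $m$ lies in $E_{s,n}$ for only finitely many $n$. Let $S=\{s_j:j\in\om\}$. We can
choose $n_0<n_1<\cdots$ so that $E_{s_j,n_k}\cap E_{s_j,n_l}=\es$ whenever $j\le k$ and $l<k$.
The subsequence $(F_{n_k})_{k\in\om}$ is sparse.

(3)\enspace The set $T$ is closed under initial segments. Therefore, all extensions of a
decisive node are decisive. A node which is not decisive has an extension outside $T$, and this
extension is decisive. It remains to treat the given sequences one after another, extending
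the node each time.
\end{proof}

\begin{proposition}\label{pkey}
Let $\xi=(F_n)_{n\in\om}$ be a stable sequence on $2^X$, and let $t$ be a decisive node for
$\xi$. If $\xi$ is sparse or the system is full, then $\xi$ has a $p_t$-limit in $2^X$.
\end{proposition}

\begin{proof}
Put $p=p_t$ and $L=L_p(\xi)\subset X$. Let $A\in p$, and let $y_n\in F_n$ for $n\in A$. By
Statement~\ref{slim}(2), it suffices to find a point of $L$ in the closure of
$\{y_n:n\in A\}$. In doing so, we may replace $A$ by a smaller element of $p$.

Let $z$ be the $p$-limit of $(y_n)_{n\in A}$ in the compact space $K$. If $z\in X$, then $z$ is
the required point. Suppose that $z\notin X$, so that $z=(s,x)$ with
$x\in\om^*\setminus Y_s$. We may assume that $y_n\in D_s$ for all $n\in A$. The points
$x_n=\pi_s(y_n)$ lie in $\om\cup Y_s$, and $x=\lim_p x_n$. Since $C_s$ meets infinitely many
$F_n$, we have $s\in T$. Observe that
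\begin{equation}\label{eL}
(s,x')\in L\quad\text{for all }x'\in Y_s\cap R_s^* .
\end{equation}
Indeed, every basic neighborhood of $(s,x')$ contains a cone $C_{s\cat m}$ with $m\in R_s$, and
this cone meets almost all $F_n$. There are two cases.

\emph{Case 1\textup: $R_s\in x$.}\enspace The set $R_s\cup R_s^*$ is a neighborhood of $x$, and
we may assume that it contains all $x_n$. If $x_n\in Y_s$ for some $n\in A$, then
$y_n=(s,x_n)$ belongs to $L$ by \eqref{eL}, and we are done. Otherwise,
$M=\{x_n:n\in A\}$ is a subset of $R_s$. It is infinite, because its closure contains
$x\in\om^*$. By Statement~\ref{ssys}(1), there is an $x'\in Y_s\cap M^*$. The point $(s,x')$
belongs to $L$ by \eqref{eL}. It lies in the closure of $\{y_n:n\in A\}$, since every
neighborhood of $x'$ contains some $x_n$.

\emph{Case 2\textup: $R_s\notin x$.}\enspace We show that this case cannot occur. We have
$R_s\ne\om$, so the node $s\in T$ has an extension outside $T$. Thus, $s$ is not decisive.
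Hence $s\ne t$ and $B_t\subset Y_s$.

Suppose that the system is full. Since $x\notin\om\cup Y_s$, the point $x$ differs from all
$x_n$, and $x\in B_t$ by Statement~\ref{ssys}(3). Suppose that $\xi$ is sparse. Then all $x_n$
belong to $\om$, and $x_n\in E_{s,n}$ for $p$-many $n$, because $R_s\notin x$. Therefore, the
$x_n$ are pairwise distinct for $n$ in some element of $p$, and $x\in B_t$ by
Statement~\ref{ssys}(2). In both situations, we obtain $x\in Y_s$, contrary to the assumption.
\end{proof}

\begin{theorem}\label{tmain}
There is a zero-dimensional dichotomic space $X$ with a countable dense set of isolated points
such that
\begin{itemize}
\item[\rm(1)] all finite powers of $X$ are countably compact;
\item[\rm(2)] all finite powers of $2^X$ are pseudocompact;
\item[\rm(3)] $X^\om$ is not pseudocompact.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X$ be the space determined by a system from Proposition~\ref{psys}. In view of
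Statement~\ref{sK} and Proposition~\ref{pX}, only (2) needs a proof. Since $S$ is dense in $X$,
the family $\mathcal D$ of nonempty finite subsets of $S$ is dense in $2^X$. Given a sequence
of nonempty open subsets of $(2^X)^k$, choose a point of $\mathcal D^k$ in each of them. By
Statement~\ref{sthin}, we can pass to a subsequence whose $k$ coordinate sequences are sparse,
and these sequences have a common decisive node $t$. By Proposition~\ref{pkey}, all of them
have $p_t$-limits. Thus, the chosen points have a cluster point in $(2^X)^k$, and every
neighborhood of this point meets infinitely many of the given open sets.
\end{proof}

Combining Theorem~\ref{tmain} with the example in \cite{hhm}, we obtain the answer to
Ginsburg's question.

\begin{cor}\label{cmain}
In ZFC, neither of the conditions ``$2^X$ is pseudocompact'' and ``$X^\om$ is pseudocompact''
implies the other.
\end{cor}

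\begin{theorem}\label{tcc}
Suppose that there are infinitely many pairwise orthogonal ultrafilters. Then the space $X$ in
Theorem~\ref{tmain} can be chosen so that all finite powers of $2^X$ are countably compact.
\end{theorem}

\begin{proof}
Let $X$ be determined by a full system, which exists by Proposition~\ref{pfull}. The proof of
Theorem~\ref{tmain} applies to every system. By Statement~\ref{sthin}, any sequence on
$(2^X)^k$ has a subsequence whose coordinate sequences are stable and have a common decisive
node $t$. This subsequence has a $p_t$-limit by Proposition~\ref{pkey}.
\end{proof}

Theorem~\ref{tcc} and Statement~\ref{su} give the following.

\begin{cor}\label{ccc}
\textup{($\mathfrak u=\mathfrak c$)} There is a dichotomic space $X$ for which $2^X$ is
countably compact and $X^\om$ is not pseudocompact.
\end{cor}

\begin{question}\label{q2}
Can the space in Theorem~\ref{tmain} be normal?
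\end{question}

\section{Hyperspaces and Countable Powers:\\ Positive Results}

In this section, $X$ is again an arbitrary space. The hyperspace does detect the limits of
countably many sequences if these sequences can be kept apart. In \cite{cnt} this is achieved
by homogeneity. A second factor serves the same purpose.

\begin{proposition}\label{pprod}
Let $Y$ be a space with infinitely many isolated points. If $2^{X\times Y}$ is pseudocompact,
then so is $X^\om$.
\end{proposition}

\begin{proof}
Take distinct isolated points $a_i\in Y$ and sequences $\xi_i=(U_{i,n})_{n\in\om}$ of nonempty
open subsets of $X$, where $i\in\om$. The sets
\[
\mathcal W_n=\Bigl(\bigcup_{i\le n}U_{i,n}\times\{a_i\}\Bigr)^+\cap
\bigcap_{i\le n}\bigl(U_{i,n}\times\{a_i\}\bigr)^-
\]
are nonempty and open in $2^{X\times Y}$. Choose $F\in2^{X\times Y}$ and
$p\in u_F((\mathcal W_n)_{n\in\om})$, and fix $i$. The set $F$ contains a point $(x,a_i)$,
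since otherwise its neighborhood $(X\times(Y\setminus\{a_i\}))^+$ would miss $\mathcal W_n$ for
all $n\ge i$. If $V$ is an open neighborhood of $x$, then $(V\times\{a_i\})^-$ meets
$\mathcal W_n$ for $p$-many $n$, and for $n\geq i$ this implies $V\cap U_{i,n}\ne\es$. Thus,
$p\in u(\xi_i)$ for all $i$, and Proposition~\ref{ppow} applies.
\end{proof}

\begin{cor}
For the space $X$ in Theorem~\ref{tmain}, neither $2^{X\times X}$ nor $2^{X\times(\om+1)}$ is
pseudocompact.
\end{cor}

The principle of \emph{near coherence of filters} (NCF) says that, for any $p,q\in\om^*$, there
is a finite-to-one map $f\colon\om\to\om$ with $\be f(p)=\be f(q)$ \cite{blass}. Blass and
Shelah proved that NCF is consistent with ZFC \cite{bs}. Under NCF there are no orthogonal
ultrafilters. We shall show that there are then no examples like that of Corollary~\ref{ccc}
either. The first of the two statements we need is well known; cf.~\cite{blass}.

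\begin{assertion}\label{schain}
Let $r_0\in\om^*$, and let $r_{i+1}=\be f_i(r_i)$ for $i\in\om$, where the maps
$f_i\colon\om\to\om$ are finite-to-one. Then there is an $r\in\om^*$ such that $r\lrk r_i$ for
all $i$.
\end{assertion}

\begin{proof}
Let $g_0$ be the identity map, and let $g_{i+1}=f_i\circ g_i$. Define a partition of $\om$ into
nonempty finite sets $P_k$ as follows: $m_k$ is the least number outside
$Q_k=\bigcup_{j<k}P_j$, and $P_k=g_k^{-1}(g_k(m_k))\setminus Q_k$. Let $g$ take the value $k$
on $P_k$, and put $r=\be g(r_0)$. This ultrafilter is free.

Fix $i$. Suppose that $n$ and $n'$ lie outside the finite set $g_i^{-1}(g_i(Q_i))$, that
$g_i(n)=g_i(n')$, and that $k=g(n)\le g(n')$. Then $k\ge i$, so that
$g_k(n')=g_k(n)=g_k(m_k)$. Since $n'\notin Q_k$, we obtain $g(n')=k$. Thus, $g$ agrees with a
map of the form $h\circ g_i$ outside a finite set, and $r=\be h(r_i)$.
\end{proof}

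\begin{assertion}\label{shost}
\textup{(NCF)} Let $U$ be a subspace of $\om^*$ for which $2^U$ is countably compact, let
$M\subset\om$ be infinite, and let $r\in\om^*$. Then there are an infinite set $N\subset M$ and
a finite-to-one map $f\colon\om\to\om$ such that $U\cap N^*$ is $\be f(r)$-compact.
\end{assertion}

\begin{proof}
Assume that this is false. Let $\Phi$ be the set of finite-to-one maps $\om\to\om$. Since
$|\Phi|=\mathfrak c$, there is an almost disjoint family $(M_f)_{f\in\Phi}$ of infinite subsets
of $M$. For each $f\in\Phi$, choose a sequence $(y_{f,k})_{k\in\om}$ on $U\cap M_f^*$ whose
$\be f(r)$-limit in $\om^*$ does not belong to $U$. Let $F_n$ be the closure of
$\{y_{f,f(n)}:f\in\Phi\}$ in $U$. The sets $M_f^*$ are clopen in $\om^*$ and pairwise disjoint,
so that
\[
F_n\cap M_f^*=\{y_{f,f(n)}\}\quad\text{for all $f\in\Phi$ and $n\in\om$}.
\]
For some $q\in\om^*$, the sequence $(F_n)_{n\in\om}$ has a $q$-limit $F$ in $2^U$. By NCF,
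$\be f(q)=\be f(r)$ for some $f\in\Phi$. By Statement~\ref{slim}(1), there is a point
$y\in F\cap M_f^*$, and each neighborhood of $y$ meets $F_n$ for $q$-many $n$. Since $M_f^*$ is
a neighborhood of $y$, it follows that
\[
y=\lim\nolimits_q y_{f,f(n)}=\lim\nolimits_{\be f(r)}y_{f,k}.
\]
But $y\in F\subset U$, which contradicts the choice of $(y_{f,k})_{k\in\om}$.
\end{proof}

\begin{theorem}\label{tncf}
\textup{(NCF)} If $X$ is a dichotomic space and $2^X$ is countably compact, then $X^\om$ is
countably compact.
\end{theorem}

\begin{proof}
Let $\zeta_i$, $i\in\om$, be sequences on $X$. By diagonalization, we find an infinite set
$M_0\subset\om$ such that the restriction of each $\zeta_i$ to a cofinite subset $A_i$ of $M_0$
either converges or is exact and has discrete $C^*$-embedded range. Put
$U_i=u(\zeta_i)\cap M_0^*$.

Each $2^{U_i}$ is countably compact. Indeed, in the first case, $U_i=M_0^*$ is compact. In the
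second case, $\zeta_i$ extends to an embedding of $A_i\cup M_0^*=\be A_i$ in $\be X$. This
embedding maps $U_i$ onto the intersection of $X$ with the compact image of $M_0^*$. Thus,
$U_i$ is homeomorphic to a closed subspace of $X$.

Take any $r_0\in\om^*$. By Statement~\ref{shost}, we can successively choose infinite sets
$M_{i+1}\subset M_i$ and finite-to-one maps $f_i$ so that $U_i\cap M_{i+1}^*$ is
$r_{i+1}$-compact, where $r_{i+1}=\be f_i(r_i)$. Let $r$ be given by Statement~\ref{schain}.
Then all the spaces $U_i\cap M_{i+1}^*$ are $r$-compact.

By Statement~\ref{sfin}, for each $k$, the restrictions of $\zeta_0,\dots,\zeta_k$ to $M_{k+1}$
have limits along a common free ultrafilter. In other words, there is a point
\[
q_k\in U_0\cap\dots\cap U_k\cap M_{k+1}^* .
\]
Let $q$ be the $r$-limit of $(q_k)_{k\in\om}$ in $\om^*$. For each $i$, the points $q_k$ with
$k\ge i$ lie in the $r$-compact space $U_i\cap M_{i+1}^*$, and hence $q\in U_i$. Thus,
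$q\in\bigcap_{i\in\om}u(\zeta_i)$, and $X^\om$ is countably compact by
Proposition~\ref{ppow}.
\end{proof}

Corollary~\ref{ccc} and Theorem~\ref{tncf} together give the following.

\begin{cor}\label{cind}
The assertion that $X^\om$ is countably compact for every dichotomic space $X$ with countably
compact hyperspace is independent of ZFC.
\end{cor}

\begin{question}\label{q1}
Does ZFC prove the existence of a space $X$ for which $2^X$ is countably compact and $X^\om$ is
not? By Theorem~\ref{tncf}, under NCF such a space cannot be dichotomic.
\end{question}

\begin{thebibliography}{99}

\bibitem{gin}
J.~Ginsburg, Some results on the countable compactness and pseudocompactness of hyperspaces,
Canad. J. Math. 27, 1392--1399 (1975).

\bibitem{cnt}
J.~Cao, T.~Nogura, and A.~H.~Tomita, Countable compactness of hyperspaces and Ginsburg's
questions, Topology Appl. 144, 133--145 (2004).

\bibitem{hhm}
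M.~Hru\v{s}\'ak, F.~Hern\'andez-Hern\'andez, and I.~Mart\'{\i}nez-Ruiz, Pseudocompactness of
hyperspaces, Topology Appl. 154, 3048--3055 (2007).

\bibitem{ort}
Y.~F.~Ortiz-Castillo, V.~O.~Rodrigues, and A.~H.~Tomita, Small cardinals and the
pseudocompactness of hyperspaces of subspaces of $\beta\omega$, Topology Appl. 246, 9--21
(2018).

\bibitem{ghrtt}
O.~Guzm\'an, M.~Hru\v{s}\'ak, V.~O.~Rodrigues, S.~Todor\v{c}evi\'c, and A.~H.~Tomita, Maximal
almost disjoint families and pseudocompactness of hyperspaces of $\Psi$-spaces, Topology Appl.
305, 107872 (2022).

\bibitem{rez}
E.~Reznichenko, Homogeneous subspaces of products of extremally disconnected spaces,
arXiv:1807.01549 (2018).

\bibitem{fro}
Z.~Frol\'{\i}k, Homogeneity problems for extremally disconnected spaces, Comment. Math. Univ.
Carolinae 8, 757--763 (1967).

\bibitem{fro-sums}
Z.~Frol\'{\i}k, Sums of ultrafilters, Bull. Amer. Math. Soc. 73, 87--91 (1967).

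\bibitem{gj}
L.~Gillman and M.~Jerison, Rings of Continuous Functions (Van Nostrand, Princeton, 1960).

\bibitem{gs}
J.~Ginsburg and V.~Saks, Some applications of ultrafilters in topology, Pacific J. Math. 57,
403--418 (1975).

\bibitem{kun}
K.~Kunen, Ultrafilters and independent sets, Trans. Amer. Math. Soc. 172, 299--306 (1972).

\bibitem{sim}
P.~Simon, Applications of independent linked families, Colloq. Math. Soc. J\'anos Bolyai 41,
561--580 (1985).

\bibitem{gf}
S.~Garc\'{\i}a-Ferreira, Three orderings on $\beta(\omega)\setminus\omega$, Topology Appl. 50,
199--216 (1993).

\bibitem{fed}
V.~V.~Fedorchuk, Bicompacta with noncoinciding dimensionalities, Soviet Math. Dokl. 9,
1148--1150 (1968).

\bibitem{blass}
A.~Blass, Near coherence of filters. I. Cofinal equivalence of models of arithmetic, Notre Dame
J. Formal Logic 27, 579--591 (1986).

\bibitem{bs}
A.~Blass and S.~Shelah, There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the
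Rudin--Keisler ordering may be downward directed, Ann. Pure Appl. Logic 33, 213--243 (1987).

\end{thebibliography}

\end{document}
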